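\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Pf}{\mathrm{Pf}\,}
\begin{document}

\title{Exactly projected composite fermion excitons of the Pfaffian state at all wave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Composite fermion excitons describe the collective modes of fractional quantum Hall states at all wave vectors, but in large systems they have been projected exactly into the lowest Landau level only at the Laughlin fractions. This work obtains the exact projection for the Moore-Read state. One closed formula gives the magnetoroton and the neutral fermion at every angular momentum, and lowers the cost of evaluating them for $N$ particles from exponential to $O(N^4)$. The excitons of higher levels also become tractable, and are shown to contain the single mode wave function and its supersymmetric partner at every wave vector.
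\end{abstract}
\maketitle

Kamilla, Wu and Jain \cite{KWJ} described the collective mode at filling factor $\nu=n/(2mn+1)$ by the composite fermion (CF) exciton
\begin{equation}
\chi={\cal P}\,\Delta^{2m}\,\Phi_n^{\rm ex},\qquad \Delta=\prod_{j<k}(z_j-z_k),
\end{equation}
where $\Phi_n^{\rm ex}$ has one particle-hole pair across the gap of $n$ filled Landau levels (LL's), and ${\cal P}$ projects into the lowest LL. At $\nu=1/3$ they performed the projection exactly, extending a method of Bonesteel \cite{Bonesteel}. They found several minima, the lowest of them well below the single mode approximation (SMA) \cite{GMP}. At other fractions they worked with unprojected functions. A modified projection later made all the Jain fractions accessible \cite{JK,Scarola}, although it differs from the exact one, and for high energy excitons qualitatively so \cite{BSJ,GJ}. To our knowledge, exactly projected excitons are still available for large systems only at the Laughlin fractions.

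The modified projection does not help with the Moore-Read (Pfaffian) state \cite{MR}, a leading model for $\nu=5/2$. This state has two collective modes, a magnetoroton for even $N$ and a neutral fermion for odd $N$ \cite{NF}. CF excitons for both are known \cite{Sreejith,Rodriguez}. They agree numerically with the Jack polynomial construction \cite{YHPH,Yang}, and follow the exact modes of the model Hamiltonian out to large wave vectors. However, they are sums over all divisions of the particles into two groups, and have been limited to $N\lesssim20$ \cite{Bose}. Larger systems have been studied with substitutes. Pu {\em et al.} \cite{Pu} reached $N=44$ with the SMA and its supersymmetric partner \cite{Gromov}, which are accurate only at small wave vectors. Bose and Balram \cite{Bose} used a different ground state, from the parton theory, with the modified projection. This work evaluates the sum over divisions in closed form.

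We use the spherical geometry \cite{Haldane} with stereographic coordinates. A lowest LL state at flux $2Q$ is a polynomial of degree at most $2Q$ in each $z_j$, times a fixed factor that we omit. A translation invariant polynomial of total degree $NQ-L$ is the $L_z=-L$ member of a multiplet with angular momentum $L$, and wave vector $kl_0=L/\sqrt Q$, where $l_0$ is the magnetic length. One member suffices for the energy. The Pfaffian state at $\nu=1/q$ is $\Delta^q\,\Pf[1/(z_j-z_k)]$, at $2Q=qN-q-1$; electrons at $5/2$ have $q=2$. Define
\begin{equation}
P_i(x)=\prod_{l\ne i}(x-z_l),\qquad u_i=\sum_{l\neq i}\frac1{z_i-z_l},
\end{equation}
and the antisymmetric matrix
\begin{equation}
M_{jk}(x,y)=\frac{(x-z_j)(y-z_k)+(x-z_k)(y-z_j)}{z_j-z_k},\qquad M_{jj}=0 .
\end{equation}
For odd $N$, border it with $M_{j,N+1}=-M_{N+1,j}=1$. Our main result is that the CF exciton of either mode is
\begin{equation}
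\Psi_L=\Delta^q\sum_{i=1}^N\frac{u_i}{P_i(z_i)}\;
\partial_y^{\lfloor L\rfloor}\,\Pf M(z_i,y)\Big|_{y=z_i}.
\label{main}
\end{equation}
More precisely, we prove the following for all $N\ge3$.

(i) Up to normalization, Eq.~(\ref{main}) is the exactly projected exciton, and it also equals the excitons of Refs.~\cite{Sreejith,Rodriguez}. It is nonzero for $L=2,3,\dots,N/2$ (even $N$) and $L=3/2,5/2,\dots,N/2$ (odd $N$), and zero for $L=1$ and $1/2$.

(ii) At a generic configuration, all the $\Psi_L$ together can be evaluated in $O(N^4)$ arithmetic operations.

(iii) The exactly projected excitons with the particle in any CF-LL can be evaluated in $O(N^5)$ operations. At every $L$, their span contains the SMA state (even $N$) or its supersymmetric partner (odd $N$).

(iv) For $q=1,2$ and $L\le3$, these last two states are multiples of $\Psi_L$.

Let us first recall the construction. The Pfaffian state is proportional to $\Delta^{q-1}\sum_{A,B}\Delta_A^2\Delta_B^2$, where the sum is over divisions into two equal groups and $\Delta_A$ is the Vandermonde determinant of group $A$ \cite{Cappelli}. Each group is thus a filled LL of composite fermions. The excited states are
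\begin{equation}
{\cal P}\,\Delta^{q-1}\sum_{A,B}(\Delta_A\Phi_A)(\Delta_B\Phi_B).
\label{bip}
\end{equation}
For even $N$, $\Phi_A$ has a hole in the lowest LL and a particle in the second, and $\Phi_B=\Delta_B$. For odd $N$, group $A$ has $(N+1)/2$ members and contains the particle, while group $B$ contains the hole. With $d=\lfloor(N-1)/2\rfloor$, the hole has angular momentum $d/2$ and the particle has $\ell=(N-d)/2$. There is one multiplet at each
\begin{equation}
L=N/2-d+r,\qquad r=0,1,\dots,d,
\end{equation}
so that $L=r+1$ for even $N$ and $L=r+1/2$ for odd $N$.

We shall need the two-quasihole functions \cite{MR,RR96}. For an even and an odd number of coordinates, respectively, they are
\begin{align}
W(x,y)&=\sum_{|A|=|B|}\Delta_A^2\Delta_B^2\prod_{a\in A}(x-z_a)\prod_{b\in B}(y-z_b),\nonumber\\
W(x,y)&=\sum_{|A|=|B|-1}\Delta_A^2\Delta_B^2\prod_{a\in A}(x-z_a)(y-z_a),
\label{W}
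\end{align}
where the sums are over ordered divisions. Both are symmetric in $x$ and $y$. Both vanish when three of the $z$'s coincide, since two of the three must share a group. Subscripts on $W$ will list omitted particles. Thus $W_i$ depends on $N-1$ coordinates, and has degree $d$ in $x$ and in $y$.

We now carry out the projection. The hole is created by a factor $\prod(y-z_l)$ over the lowest LL particles of its group; the coefficients of the powers of $y$ span its multiplet. The orbitals of the excited particle, $z_i$, can be labeled by the polynomials $g$ of degree at most $2\ell$. Under the projection, such an orbital multiplies
\begin{equation}
f(z_i)=\prod_{l\in A\setminus i}(z_i-z_l)^\alpha\prod_{l\in B}(z_i-z_l)^\beta ,
\end{equation}
whose degree we call $D$. Equation (\ref{bip}) has $(\alpha,\beta)=(q,q-1)$. References \cite{Rodriguez} and \cite{Sreejith} leave some Jastrow factors outside the projection, and have $(1,0)$ and $(2,0)$. The lowest LL of the product has angular momentum $\ell+D/2-1$, which occurs once in the coupling of $\ell$ and $D/2$. Rotational covariance therefore fixes the projected product to be $2\ell\,gf'-D\,g'f$, up to a nonzero constant \cite{JK}.

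Expand $\Phi_A$ along the excited orbital. The signs in this expansion cancel those in $\Delta_A=\pm\Delta_{A\setminus i}\prod_{l\in A\setminus i}(z_i-z_l)$. Also, $f'/f=(\alpha-\beta)\sum_{l\in A\setminus i}(z_i-z_l)^{-1}+\beta u_i$, and the sum over $A\setminus i$ is what $\partial_x$ produces in Eq.~(\ref{W}). The projected state is thus
\begin{equation}
\Delta^{q-1}\sum_i\Big\{2\ell\,g(z_i)\big[(\alpha-\beta)\partial_x+\beta u_i\big]-D\,g'(z_i)\Big\}W_i(x,y)\Big|_{x=z_i}.
\end{equation}
To select an angular momentum, take $g=z^t/t!$, apply $\partial_y^{r+t}$ at $y=0$, and sum over $t=0,\dots,d-r$. The lowering operator acts as $g\to g'$ on the particle and as $-\partial_y$ on the hole, so it annihilates this combination, which is the $L_z=-L$ exciton. The sum over $t$ is a Taylor series, and gives
\begin{equation}
\Delta^{q-1}\big\{2\ell\,[(\alpha-\beta)F_r+\beta G_r]-D\,H_r\big\},
\label{proj}
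\end{equation}
where, with $x=y=z_i$ set after differentiation,
\begin{equation}
F_r=\sum_i\partial_x\partial_y^rW_i,\qquad
G_r=\sum_iu_i\,\partial_y^rW_i,\qquad
H_r=\sum_i\partial_y^{r+1}W_i .
\end{equation}
All three are symmetric polynomials. For $G_r$ this holds because $\Delta G_r$ is an antisymmetric polynomial, and so is divisible by $\Delta$. They are translation invariant and homogeneous, of degree $\delta_N-r-1$, where $\delta_N=\lfloor(N-1)^2/2\rfloor$.

The central step is to show that only one of them is independent. We compare their values when three particles coincide, in the spirit of Ref.~\cite{YHPH}, and use a standard fact \cite{RR96}: {\em a nonzero symmetric polynomial in $N$ variables that vanishes whenever three of them coincide has degree at least $\delta_N$.} The proof is by induction, the cases $N\le2$ being trivial. Put $z_1=z_2=w$. If the result is zero, the polynomial is divisible by $\Delta^2$, whose degree exceeds $\delta_N$. Otherwise, the result has a zero at $z_l=w$ for each $l>2$. This zero is at least double, because by symmetry the $z_l$ derivative there is one third of the derivative along the line $z_1=z_2=z_l$. Dividing by $\prod_{l>2}(w-z_l)^2$ and fixing a generic $w$ leaves a polynomial of the same kind in $N-2$ variables. The degree is therefore at least $2(N-2)+\delta_{N-2}=\delta_N$.

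Now let $z_1,z_2,z_3$ and $x$ lie within $\epsilon$ of a point $w$. The terms of $F_r$, $G_r$ and $H_r$ with $i>3$ vanish as $\epsilon\to0$. In $W_1$, the divisions that put particles 2 and 3 in the same group are $O(\epsilon^2)$. The others give, for either parity of $N$,
\begin{equation}
W_1(x,y)=(2x-z_2-z_3)(y-w)\,W_{123}(w,y)\prod_{l>3}(w-z_l)^2+O(\epsilon^2).
\end{equation}
This expansion is polynomial in $y$. Differentiating $r$ times and setting $y=z_1$ turns it into $(2x-z_2-z_3)\,C_r+O(\epsilon^2)$, where $C_0=0$ and
\begin{equation}
C_r=r\prod_{l>3}(w-z_l)^2\;\partial_y^{r-1}W_{123}(w,y)\Big|_{y=w}.
\label{Cr}
\end{equation}
The same holds for $i=2,3$. At the triple point, then, $H_r=0$ and $F_r=6C_r$. In $G_r$, only the singular part of $u_i$ contributes to the limit. Writing $z_{ij}=z_i-z_j$, with $j,k$ the other two members of the triple, we find
\begin{equation}
G_r\to C_r\sum_{i=1}^3\Big(\frac1{z_{ij}}+\frac1{z_{ik}}\Big)(z_{ij}+z_{ik})=9C_r ,
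\end{equation}
because the six cross terms combine in pairs such as $z_{12}/z_{13}+z_{32}/z_{31}=1$. Hence $H_r$ and $G_r-\frac32F_r$ both vanish at the triple point. Their degree is less than $\delta_N$, and so
\begin{equation}
H_r=0,\qquad G_r=\tfrac32F_r .
\label{key}
\end{equation}
(For example, $N=4$ has $F_1=2\sum_{j<k}z_{jk}^2$. At the points $0,1,2,3$ this equals 40, and the four terms of $G_1$ are $22$, $8$, $8$ and $22$.) Equation (\ref{proj}) reduces to $2\ell(\alpha+\beta/2)\Delta^{q-1}F_r$. The choice of projection affects only the normalization.

The extent of the mode follows at once. Since $C_0=0$, the same degree argument gives $F_0=0$. For $1\le r\le d$, set $w=0$ in Eq.~(\ref{Cr}), which then involves the coefficient of $y^{r-1}$ in $W_{123}(0,y)$. That coefficient is a sum over divisions of the product of two nonzero symmetric polynomials, one for each group. In second quantization it is a product of two nonzero polynomials in commuting boson creation operators, and cannot vanish. Thus $F_r\neq0$.

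The advantage of $G_r$ is that it has no derivative in $x$. At $x=z_i$, every division with $i\in A$ drops out of the $N$-particle function $W$. Collecting the factors that contain $z_i$ in the remaining divisions gives
\begin{equation}
W(z_i,y)=P_i(z_i)\,W_i(z_i,y)\times
\begin{cases}y-z_i,&N\text{ even},\\ 1,&N\text{ odd}.\end{cases}
\end{equation}
Consequently
\begin{equation}
G_r\propto\sum_i\frac{u_i}{P_i(z_i)}\,\partial_y^{\lfloor L\rfloor}W(z_i,y)\Big|_{y=z_i},
\label{GW}
\end{equation}
the constant being $1/(r+1)$ for even $N$ and 1 for odd $N$. Every exciton is determined by the quasihole function of the same configuration. This is related to the quasielectron construction of Hansson {\em et al.} \cite{Hansson}, in which an inverse quasihole is fused with an electron.

It remains to recall that
\begin{equation}
W(x,y)=\pm\Delta\,\Pf M(x,y),
\label{WPf}
\end{equation}
with a sign that depends only on $N$ \cite{RR96,Cappelli}. For even $N$, expand the Pfaffian and collect the terms in which the particles of a given set $A$ carry the factors $x-z$. Their sum is $\pm\prod_A(x-z_a)\prod_B(y-z_b)\det[1/(z_a-z_b)]$. By Cauchy's formula, $\Delta$ times this determinant is $\pm\Delta_A^2\Delta_B^2$. The signs agree for all $A$, since $\Delta\,\Pf M$ is symmetric. For odd $N$, apply the same argument to the bordered matrix with entries $(h_j+h_k)/z_{jk}$, where $h_j=(x-z_j)(y-z_j)$. The border adds a row of ones to the Cauchy determinant, and the product formula still holds, as is seen by sending one $z_a$ to infinity. These entries exceed $M_{jk}$ by $z_j-z_k$, which is removed by row and column operations with the border. Equations (\ref{key}), (\ref{GW}) and (\ref{WPf}) complete the proof of (i).

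For (ii), note that $M(z_i,y)=M_0+(y-y_0)M_1$ is linear in $y$. For a generic configuration and a generic $y_0$, the matrix $M_0$ is invertible, and
\begin{equation}
\Pf M(z_i,y)=\Pf M_0\;\sqrt{\det[1+(y-y_0)M_0^{-1}M_1]} ,
\end{equation}
with the branch that equals 1 at $y_0$. The determinant is essentially a characteristic polynomial. It, $M_0^{-1}$ and $\Pf M_0$ each take $O(N^3)$ operations. Extracting the polynomial square root and expanding it about $z_i$ take $O(N^2)$. This yields the $i$th term of Eq.~(\ref{main}) for every $L$, so both the single state and the whole branch cost $O(N^4)$. The end point $L=N/2$, which gives the transport gap, requires only the leading coefficient in $y$. That is one Pfaffian linear in $x$, and costs $O(N^3)$. For comparison, Eq.~(\ref{bip}) has about $10^{29}$ terms at $N=100$, where $N^4=10^8$.

We turn to the higher excitons, with the full projection of Eq.~(\ref{bip}). Define
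\begin{equation}
\chi_{s,r}=\Delta^{q-1}\sum_iP_i(z_i)^{1-q}\,
\partial_x^s\partial_y^r\big[P_i(x)^{q-1}W_i(x,y)\big]\Big|_{x=y=z_i}.
\end{equation}
This vanishes if $s>D$ or $r>d$. Put $K=\lceil L\rceil$. For a particle in the $s$th excited CF-LL, with $s\le D$, the projection replaces the product of the orbital and $f$ by $\sum_{j=0}^sc_j\,g^{(s-j)}f^{(j)}$, with $c_s\ne0$; for $s>D$ it gives zero \cite{JK}. The steps that led to Eq.~(\ref{proj}) now give the exciton $\sum_{j=0}^sc_j\chi_{j,K-j}$. This system is triangular, and $\chi_{0,K}=\Delta^{q-1}H_{K-1}=0$. The functions $\chi_{s,K-s}$ with $1\le s\le K$ therefore span all single excitons of angular momentum $L$. Each $W_i(x,y)$ is found from Eq.~(\ref{WPf}) by interpolating between $d+1$ values of $x$, so all of them cost $O(N^5)$ at fixed $q$.

For even $N$, the ground state is proportional to $\Delta^{q-1}W_i(z_i,z_i)$ for any $i$, and the SMA state is obtained by applying $\sum_i\partial_{z_i}^K$ to it. For odd $N$, its supersymmetric partner is $\sum_i(-1)^i\,{\rm Pf}_i\;\partial_{z_i}^K\Delta^q$, where ${\rm Pf}_i$ is the Pfaffian of $1/z_{jk}$ with particle $i$ omitted \cite{Pu}. In that case Eq.~(\ref{W}) gives $W_i(x,x)\propto P_i(x)\,\Delta_i\,{\rm Pf}_i$, where $\Delta_i=(-1)^{i-1}\Delta/P_i(z_i)$. Both states are thus proportional to
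\begin{align}
S_L&=\Delta^{q-1}\sum_iT_i=\sum_{s=1}^K\binom Ks\chi_{s,K-s},\nonumber\\
T_i&=P_i(z_i)^{1-q}\,\partial_\xi^K\big[P_i(\xi)^{q-1}W_i(\xi,\xi)\big]\Big|_{\xi=z_i},
\end{align}
where the binomial form follows from $\partial_\xi=\partial_x+\partial_y$. This proves (iii), which is the counterpart of the splitting of the SMA at the Jain fractions \cite{BSJ,GJ}. It has a variational consequence. For any rotationally invariant interaction and any $L$, diagonalization among these (at most $K$) functions gives an energy no higher than that of $\Psi_L$, and no higher than that of the states used in Ref.~\cite{Pu}.

For (iv), let $q=1$ or 2 and $K=2$ or 3. Then $\psi=\sum_iT_i$ is a translation invariant symmetric polynomial, of degree at most $N-2$ in each variable and $\delta_N-K$ in total. Let $\phi$ be its value at $z_1=z_2=z_3=0$. Only $T_1+T_2+T_3$ contributes to $\phi$. By symmetry this sum has no poles in $z_{12},z_{13},z_{23}$, and it vanishes when three of the other coordinates coincide. Hence $\phi$ vanishes there too.

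Next, when $\xi$ and three coordinates lie within $\epsilon$ of one another, each term of $W_i(\xi,\xi)$ in Eq.~(\ref{W}) is $O(\epsilon^4)$. In a cluster of four particles, the $T_i$ of its members are thus $O(\epsilon^{4-K})$, and the other $T_i$ tend to zero. So $\psi$ vanishes when four particles coincide. The double zero argument used above then shows that $\phi$ is divisible by $\prod_{l>3}z_l^2$.

The quotient is symmetric in $N-3$ variables, has degree at most $N-4$ in each, and vanishes at triple points. Read and Rezayi \cite{RR96} showed that such polynomials are the linear combinations of the coefficients of $x^jy^k$ in $W_{123}(x,y)$. The total degree fixes $j+k=K-2$. Since $W_{123}$ is symmetric in $x$ and $y$, there is only one such coefficient, namely the one in $C_{K-1}$. A multiple of $F_{K-1}$ therefore agrees with $\psi$ at all triple points, and the difference vanishes because its degree is below $\delta_N$. This proves (iv) for all $N$. The identity had been observed numerically for $N\le14$ \cite{Pu}, and proved for the Laughlin state by a similar clustering argument \cite{YHPH}.

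The relation to the Laughlin case is seen by allowing $p$ groups of $N/p$ particles, which gives the Read-Rezayi states. The minimal degree of a symmetric polynomial that vanishes when $p+1$ particles coincide is $N(N/p-1)$ \cite{RR99}, and this replaces $\delta_N$. In such a cluster, $2x-z_2-z_3$ is replaced by $\sum_{j=2}^{p+1}(x-z_j)$, and the numbers 6 and 9 by $p(p+1)$ and $p(p+1)^2/2$. Thus $G_r=\frac12(p+1)F_r$. Equation (\ref{GW}) still holds, with $W$ having a quasihole at $y$ in one group and at $x$ in each of the others. For $p=1$ we have $W=\Delta^2\prod_l(y-z_l)$, which recovers the exciton of Ref.~\cite{KWJ}. For $p\ge3$ we know of no efficient formula for $W$.

Some limitations should be stated. We have not computed any dispersion, and the positions and energies of the minima at $5/2$ are left to a Monte Carlo study with Eq.~(\ref{main}). The operation counts refer to a single configuration; they do not address roundoff or the number of samples required. The Pfaffian is not an exact Coulomb eigenstate, so energies measured from it are estimates of the gaps rather than bounds. Finally, our method does not give the exact projection at the Jain fractions with $n\ge2$, where a finite fraction of the composite fermions lies in higher levels.

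To summarize, the exact projection of the CF exciton has been extended from the Laughlin fractions to the Pfaffian state. Its magnetoroton and neutral fermion are given by one formula, at all wave vectors and at polynomial cost. The single exciton space is variationally at least as good as the single mode and supersymmetric wave functions to which large-system studies of this state have been confined.

\end{document}
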